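\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr O}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Twistor spaces without fundamental divisors]{Twistor spaces of algebraic dimension one without fundamental divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge5$ we construct twistor spaces over $n\CP^2$ which have non-constant meromorphic functions but contain no half-anticanonical divisor. More precisely, for every sufficiently large $\tau$ we find one whose half-anticanonical ring is a polynomial ring on two generators of degrees $2$ and $\tau$. In particular, for twistor spaces of algebraic dimension one, the degree of a general fiber of the algebraic reduction is unbounded, even in a single deformation family. Neither phenomenon occurs for $n\le4$.
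\end{abstract}
\maketitle

\section{Introduction.}

On an oriented Riemannian 4-manifold, the orthogonal complex structures on the tangent spaces which are opposite to the orientation form a bundle of 2-spheres. By Atiyah, Hitchin and Singer \cite{AHS}, its total space $Z$ is naturally a complex threefold when the metric is self-dual. This is the {\em twistor space}, and the 2-spheres are the {\em twistor lines}. A compact twistor space is almost never K\"ahler \cite{Hi81}, and the first invariant to ask for is its algebraic dimension $a(Z)$. The condition $a(Z)>0$ strongly restricts the 4-manifold \cite{Ca,Fu02}, and the richest case is the connected sum $n\CP^2$ of complex projective planes.

The anticanonical bundle of $Z$ has a natural square root $F$, and members of $|F|$ are called {\em fundamental divisors}. Over $n\CP^2$, the meromorphic functions are the ratios of elements of equal degree in the ring
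$$
R(Z)=\bigoplus_{j\ge0}H^0(Z,F^j).
$$
This ring has been studied mainly by restricting it to a fundamental divisor. To our knowledge, every twistor space over $n\CP^2$ known to have $a(Z)>0$ contains such a divisor; see for instance \cite{LB,Po,CK,Fu00,Ho15}. Moreover, in the known examples with $a(Z)=1$ the algebraic reduction is given by $|F|$ or, in the examples of Honda \cite{Ho15}, by $|2F|$. So its general fiber has degree at most four, where the degree of a divisor is its intersection number with a twistor line.

This leaves two questions. Does $a(Z)>0$ force the existence of a fundamental divisor? When $a(Z)=1$, is the degree of a general fiber bounded, at least in terms of $n$? For $n\le4$ both answers are affirmative. The purpose of this paper is to show that both are negative for every $n\ge5$. Namely, we prove that {\em for every $n\ge5$ and every sufficiently large $\tau$, there is a twistor space $Z$ over $n\CP^2$ such that $R(Z)$ is a polynomial ring on two generators of degrees $2$ and $\tau$} (Theorem \ref{thm:main}).

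In Section 2, we construct twistor spaces with a $\CC^*$-action which still have a fundamental divisor. These belong to the class found by Honda \cite{Ho15}, which is the closest earlier work, and like him we obtain them by deforming the twistor spaces of Joyce metrics. We also prove a vanishing result for the invariant cohomology of a sequence of line bundles. It persists under equivariant deformations, and it will take the place of the fundamental divisor.

In Section 3, we study a conjugate pair of divisors of degree two which meet along an elliptic orbit $\Gamma$. The divisors and the orbit were discovered in \cite{Ho15}; we derive them again in the form we need. We then use a maximum principle on the 4-manifold to show that some orbit issuing from a fixed twistor line accumulates on $\Gamma$.

In Section 4, we deform the twistor space so that the fundamental divisor disappears while $\Gamma$ survives. We show that the order of the line bundle $F|_\Gamma$ varies, and that it determines $R(Z)$. The idea of varying the order of $F$ on an elliptic curve comes from the work on $4\CP^2$ by Campana and Kreu\ss ler \cite{CK} and, with a $\CC^*$-action, by Honda \cite{Ho06}. In their situation the curve is cut out by fundamental divisors. In the final section we compare our spaces with those over $4\CP^2$.

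\section{Twistor spaces with an invariant fundamental divisor}

\subsection{Line bundles on twistor spaces}
We first recall some standard facts; see \cite{AHS,Hi80,Hi81}. Let $\pi:Z\to n\CP^2$ be the twistor space of a self-dual metric of positive scalar curvature. Its real structure $\sigma$ acts on each twistor line without fixed points. We indicate conjugation by a bar.

We have $H^i(\OO_Z)=0$ for $i>0$, so $\Pic Z=H^2(Z,\mathbb Z)$ is free of rank $n+1$. The bundle $F$ has degree two, and as a smooth bundle it is the vertical tangent bundle of $\pi$. A line bundle $B$ of degree zero is the pull-back of a Hermitian line bundle with a self-dual connection, and it satisfies $\ol B\simeq B^{-1}$. A non-zero effective divisor $H$ has degree $d>0$, and $H+\ol H\in|dF|$. Applying this to polar divisors gives the description of meromorphic functions mentioned in the introduction.

Hitchin's vanishing theorem \cite{Hi80} states that $H^1(F^{-j}B)=0$ for $j\ge1$ and any $B$ of degree zero. Together with Serre duality, it gives
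\begin{equation}\label{hitchin}
H^i(F^{-1}B)=0\ \text{ for all } i,\qquad H^2(F^jB)=H^3(F^jB)=0\ \text{ for } j\ge-1.
\end{equation}

A conformal $U(1)$-action lifts to $Z$, commutes with $\sigma$, and extends to an action of $G:=\CC^*$. The bundle $F$ has a natural linearization, for which $F^2\simeq K_Z^{-1}$ and $\ol F\simeq F$. A linearized line bundle has {\em weight} $k$ at a fixed point if $g\in G$ acts on the fiber by $g^k$. Conjugation of sections or cohomology classes is anti-linear and commutes with $U(1)$, so it changes the sign of their weights. We will often use the following consequence:
\begin{equation}\label{reality}
\text{\em $G$ acts trivially on a one-dimensional space preserved by $G$ and conjugation.}
\end{equation}
For example, a real $G$-invariant smooth member $S\in|F|$ is defined by an invariant section. Hence $F|_S\simeq K_S^{-1}$ as linearized bundles.

\subsection{A family of rational surfaces}
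From now on we fix $n\ge5$ and put $r=n-4$. Consider the $n+2$ vectors
\begin{equation}\label{fan}
(1,0),\ (r+1,1),\ (r,1),\ \dots,\ (1,1),\ (1,2),\ (0,1),\ (-1,2),\ (-1,1).
\end{equation}
These and their negatives generate the fan of a smooth complete toric surface $S_0$. By Joyce \cite{Jo} and Fujiki \cite{Fu00}, such a sequence determines a torus action on $n\CP^2$ which preserves a self-dual metric of positive scalar curvature. The twistor space $Y_0$ of this metric is Moishezon, and it contains $S_0$ as a real torus-invariant fundamental divisor.

We take coordinates $(u,v)$ on the open orbit such that $v$ and $u$ have orders $a$ and $b$ respectively along the curve of the ray $(a,b)$. Then $S_0$ is a blowup of $\CP^1\times\CP^1$, and $\sigma$ has the form $(u,v)\mapsto(c_1/\ol u,c_2/\ol v)$. Let $G$ act by $(u,v)\mapsto(u,gv)$. We write $C=\{v=0\}$ and $\ol C=\{v=\infty\}$, and use the same letters for their strict transforms.

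For a small real number $\epsilon$, we blow up $\CP^1\times\CP^1$ in the following three steps. Each blowup is accompanied by the blowup at the conjugate point.
\begin{enumerate}
\item[(a)] Blow up $(0,0)\in C$ and $(\epsilon,\infty)\in\ol C$.
\item[(b)] On each of the exceptional curves, blow up the $G$-fixed point which is not on $C\cup\ol C$.
\item[(c)] Blow up successively the points of $C$ with $u=2\epsilon,3\epsilon,\dots,(r+1)\epsilon$.
\end{enumerate}
Let $S'_\epsilon$ be the surface after step (b), and $S_\epsilon$ the surface after step (c). The centers form sections as $\epsilon$ varies, and for $\epsilon=0$ we recover the fan \eqref{fan}. So $S_\epsilon$ is a real $G$-equivariant deformation of $S_0$. For $\epsilon\ne0$ these surfaces appear in \cite{HI,Ho15}.

The bivector field $v^2(u-\epsilon)\,\partial_u\wedge\partial_v$ lifts holomorphically to $S'_\epsilon$. Let $D'_\epsilon$ be its divisor. Let $E_1,\dots,E_r$ be the total transforms of the exceptional curves over $C$ in step (c), and put $E=\sum E_j$. We define $D_\epsilon$ to be the total transform of $D'_\epsilon$ minus $2E$. Since $D'_\epsilon\ge2C$, this is a family of effective divisors. We have
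\begin{equation}\label{DK}
\OO(D_\epsilon)\otimes K_{S_\epsilon}\simeq\OO(\ol E-E)
\end{equation}
if we disregard the linearizations.

For $\epsilon=0$, the curve of the ray $(a,b)$ has multiplicity $1+a$ in $D'_0$. So the first center in step (c) lies on two components of multiplicity two, while the conjugate center is not on $D'_0$. It follows that
\begin{equation}\label{limit}
\text{$D_0$ contains the support of $E$ and is disjoint from that of $\ol E$.}
\end{equation}

Now let $\epsilon\ne0$, and omit the subscript. The projection $u:S'\to\CP^1$ has four singular fibers. Each is a chain of three curves with self-intersections $-2,-1,-2$. If $T_1,\dots,T_4$ denote the components meeting $C$, then both $D'$ and $D$ are given by
$$
2C+T_1+T_2+T_3+T_4.
$$
In particular they are disjoint from their conjugates. We give $B_S:=\OO(D)\otimes K_S$ its natural linearization. The section of $K_S^{-2}$ defining $D+\ol D$ is invariant by \eqref{reality}, so $\ol{B_S}\simeq B_S^{-1}$ as linearized bundles.

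Each $E_j$ contains an isolated fixed point $p_j$. The tangent weights at $p_j$ and $\ol p_j$ are $(1,-1)$. The other fixed components are $C$, $\ol C$ and the eight nodes of the four chains. Their tangent weights are $\pm(0,1)$ and $\pm(-1,2)$, with the positive sign exactly for those lying on $D$. From this we obtain:
\begin{equation}\label{weights}
\begin{split}
&\text{at $p_j$ and $\ol p_j$, both $K_S^{-1}$ and $B_S$ have weight $0$;}\\
&\text{at all other fixed points, $K_S^{-1}$ has weight $\pm1$ and $B_S$ has weight $1$.}
\end{split}
\end{equation}

\begin{lemma}\label{lem:surface}
For $\epsilon\ne0$ the following hold.
\begin{enumerate}
\item[(i)] $H^i(S,B_S^c)^G=0$ for all $i$ and all $c\ne0$.
\item[(ii)] $H^0(S,\OO(D))^G\simeq\CC$ and $H^1(S,\OO(D))^G=0$.
\item[(iii)] $H^0(S,K_S^{-1})^G=0$ and $H^1(S,K_S^{-1})^G\simeq\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a center of step (c) on $C$ we use coordinates $(u_1,v)$, where $u_1$ is a translate of $u$. At a center on $\ol C$ we use $(u_1,v^{-1})$.

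For (i) we may assume $c>0$, by conjugation. By \eqref{DK} and \eqref{weights}, we have to show that no cohomology class of $\OO(c\ol E-cE)$ transforms under $G$ like the function $v^c$. This sheaf is obtained from $\OO_S$ through exact sequences whose third terms are $\OO_{E_j}(-lE_j)$ with $0\le l<c$, and $\OO_{\ol E_j}(l\ol E_j)$ with $1\le l\le c$. The cohomology of $\OO_S$ consists of the constants. That of $\OO_{E_j}(-lE_j)$ is spanned by the monomials $u_1^av^b$ with $a,b\ge0$ and $a+b=l$. That of $\OO_{\ol E_j}(l\ol E_j)$ is spanned by the \v Cech classes $u_1^{-a}v^{b}$ with $a,b\ge1$ and $a+b=l$. In every case the exponent of $v$ is less than $c$. This proves (i).

On $S'$ we have $h^0(\OO_{D'})=1$, because $H^1(K_{S'})=0$. Also $\OO_{D'}(D')$ is trivial, because $\ol D{}'$ is an anticanonical curve disjoint from $D'$. Hence $h^0(K_{S'}^{-1})=2$, and then $h^1(K_{S'}^{-1})=1$ by Riemann-Roch. The sections defining $D'$ and $\ol D{}'$ have opposite non-zero weights, while $H^1(K_{S'}^{-1})$ is invariant by \eqref{reality}. The linearization of $\OO(D')$ differs from that of $K_{S'}^{-1}$ by the non-trivial character which makes the first of these sections invariant. So (ii) and (iii) hold for $S'$ and $D'$.

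Passing to $S$ amounts to imposing vanishing conditions at the centers. For $\OO(D')$ the quotient at a center on $C$ is spanned by $v^{-2}$, $u_1v^{-2}$ and $v^{-1}$, and there is no condition on $\ol C$. For $K_{S'}^{-1}$ the quotient is the fiber at each center, which has weight $\pm1$. None of these quotients has an invariant part, so (ii) and (iii) follow.
\end{proof}

\subsection{Deformations of the Joyce twistor space}
Let $\Theta_{Z,S}$ denote the sheaf of holomorphic vector fields on $Z$ tangent to $S$. The next statement is essentially in \cite[Section 5]{Ho15}. We include the argument because we need the vanishing of these groups again later.

\begin{proposition}\label{prop:family}
For small real $\epsilon$, the surface $S_\epsilon$ is a real invariant fundamental divisor in a twistor space $Y_\epsilon$, and these form a real $G$-equivariant deformation of $(Y_0,S_0)$. Moreover, $H^2(\Theta_{Y_\epsilon,S_\epsilon})=H^2(\Theta_{Y_\epsilon})=0$, and the bundle \eqref{DK} extends to a line bundle $B$ of degree zero on $Y_\epsilon$.
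\end{proposition}

\begin{proof}
Suppose that $S=S_\epsilon$ is a real fundamental divisor in a twistor space $Z$ over $n\CP^2$ of positive scalar curvature. The surface $S$ is obtained from $\CP^1\times\CP^1$ by $n$ conjugate pairs of blowups. So the classes in $\Pic S$ which change sign under conjugation form a lattice of rank $n$ and discriminant $2^n$, spanned by the differences of conjugate exceptional classes. The map $\pi|_S$ has degree $\pm2$. Hence the pull-back of $H^2(n\CP^2,\mathbb Z)$ is a sublattice with the same rank and discriminant, and the two lattices coincide. This gives $B$. As $F|_S$ is real and non-zero, it also shows that $H^2(Z,\CC)\to H^2(S,\CC)$ is injective.

Suppose further that $h^1(\Omega^1_Z)\le n+1$. Then $H^1(\Omega_Z^1)$ is spanned by Chern classes and injects into $H^1(\Omega^1_S)$. Also $H^0(\Omega^1_Z|_S)=0$, since $\Omega^1_Z|_S$ is an extension of $\Omega^1_S$ by $K_S$. Therefore $H^1(\Omega^1_Z(-S))=0$, and by duality $H^2(\Theta_Z(-S))=0$. As $S$ is rational, $H^2(\Theta_S)=H^2(K_S^{-1})=0$. The sequences
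$$
0\to\Theta_Z(-S)\to\Theta_{Z,S}\to\Theta_S\to0,\qquad 0\to\Theta_{Z,S}\to\Theta_Z\to K_S^{-1}\to0
$$
then give $H^2(\Theta_{Z,S})=H^2(\Theta_Z)=0$.

The inequality for $h^1(\Omega^1)$ holds for the Moishezon manifold $Y_0$ by Hodge decomposition, and for its small deformations by semicontinuity. Thus the Kuranishi space of $(Y_0,S_0)$ is smooth and maps submersively onto that of $S_0$; this is Horikawa's costability theorem \cite{Hor}. The Kuranishi families may be taken compatibly with $U(1)$ and $\sigma$ (see \cite{Cat} and \cite[Section 5]{Ho15}), and the map of the fixed loci is again a submersion. So the family $S_\epsilon$ lifts to a family of pairs. Finally, a small real deformation of a twistor space is a twistor space \cite{DF}, and positivity of the scalar curvature is an open condition.
\end{proof}

We linearize $B$ so that its restriction to $S_\epsilon$ is $\OO(D_\epsilon)\otimes K_{S_\epsilon}$ with the natural linearization. Then $\ol B\simeq B^{-1}$ as linearized bundles. The bundle $B$ and its linearization extend to every small equivariant deformation, where we denote them by the same letter.

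\begin{proposition}\label{prop:vanishing}
Let $Z$ belong to a connected equivariant family of twistor spaces of positive scalar curvature which carries $B$ and contains some $Y_\epsilon$ with $\epsilon\ne0$. Then $H^i(Z,B^c)^G=0$ for all $i$ and all $c\ne0$.
\end{proposition}

\begin{proof}
By \eqref{hitchin}, restriction gives $H^i(Y_\epsilon,B^c)\simeq H^i(S_\epsilon,B^c)$. So the claim holds for $Y_\epsilon$ by Lemma \ref{lem:surface} (i). On $Z$ we have $H^0(B^c)=0$, since $B^c$ is non-trivial of degree zero. We also have $H^2(B^c)=H^3(B^c)=0$ by \eqref{hitchin}. The equivariant Euler characteristic is constant in the family, and hence $H^1(B^c)^G=0$.
\end{proof}

\section{An elliptic orbit and the orbits approaching it}

\subsection{A conjugate pair of divisors}
By Proposition \ref{prop:vanishing} with $c=1$, restriction gives an isomorphism
$$
H^0(Y_\epsilon,FB)^G\simeq H^0(S_\epsilon,\OO(D_\epsilon))^G
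$$
for every small $\epsilon$, including $\epsilon=0$. The same holds for the direct images over the parameter space. So the sections defining $D_\epsilon$ extend to invariant sections $x$ of $FB$, depending continuously on $\epsilon$. Let $y=\ol x$, which is an invariant section of $FB^{-1}$. The divisors
$$
X=\{x=0\},\qquad \ol X=\{y=0\}
$$
have degree two. Let $\Gamma$ be their scheme-theoretic intersection.

For $\epsilon\ne0$, let $s$ be an invariant section of $F$ defining $S_\epsilon$, and let $L_j$ be the twistor line through $p_j$ and $\ol p_j$. A fixed point at which $F$ has non-zero weight is a zero of $s$. A fixed point at which $F$ has weight zero lies on a twistor line which is fixed pointwise, and this line meets $S_\epsilon$. So by \eqref{weights}, the lines $L_1,\dots,L_r$ are fixed pointwise, and all other fixed points lie on $S_\epsilon$. Since $p_j\notin D_\epsilon$, no $L_j$ is contained in $X$ or in $\ol X$.

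\begin{proposition}\label{prop:gamma}
If $\epsilon\ne0$ is small enough, then $X$ and $\ol X$ are smooth and transversal along $\Gamma$, and $\Gamma$ is a smooth elliptic curve which is a single $G$-orbit. It is disjoint from $S_\epsilon$.
\end{proposition}

\begin{proof}
We have $\Gamma\cap S_\epsilon=D_\epsilon\cap\ol D_\epsilon=\emptyset$. Suppose that $\Gamma$ meets one of the lines $L_j$ for a sequence $\epsilon\to0$. In the limit we obtain a twistor line $L\subset Y_0$ which contains a point $p$ of $E$ and a common zero $z$ of $x$ and $y$. Then $\ol z$ is also a common zero. By \eqref{limit}, $x(p)=0$ and $x(\ol p)\ne0$, so that $y(p)\ne0$. Thus $x|_L$ is a non-zero section of degree two with three distinct zeros $p,z,\ol z$. This is impossible. Hence $\Gamma$ contains no fixed point when $\epsilon$ is small.

A surface disjoint from $S_\epsilon$ would have trivial class, because restriction of $H^2$ to $S_\epsilon$ is injective. So $\Gamma$ contains no surface, and we have the equivariant Koszul sequence
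\begin{equation}\label{koszul}
0\lra F^{-2}\lra F^{-1}B^{-1}\oplus F^{-1}B\lra\mathscr I_\Gamma\lra0.
\end{equation}
By \eqref{hitchin} and Serre duality, it gives $H^i(\mathscr I_\Gamma\otimes B^c)\simeq H^{2-i}(B^{-c})^*$. For $c=0$ we get $H^0(\OO_\Gamma)=\CC$, so $\Gamma$ is non-empty and connected. For $c\ne0$, Proposition \ref{prop:vanishing} gives
\begin{equation}\label{Bgamma}
H^i(\Gamma,B^c)^G=0\quad\text{for all $i$.}
\end{equation}
The reduced curve $\Gamma_{\rm red}$ is connected, invariant and free of fixed points. Hence it is a single compact orbit, and so a smooth elliptic curve.

Let $z\in\Gamma$. The twistor line through $z$ is not contained in $X$, since otherwise it would be contained in $\Gamma$ by reality. It meets $X$ at $z$ and $\ol z$, and $X$ has degree two. Therefore $X$ is smooth at $z$ and transversal to this line, and the same holds for $\ol X$. If $dx$ and $dy$ were proportional at one point of $\Gamma_{\rm red}$, they would be so at all points. Their ratio would then be an invariant trivialization of $B^2$ on $\Gamma_{\rm red}$, and we would have $H^1(\Gamma_{\rm red},B^2)^G\ne0$. But this group is a quotient of $H^1(\Gamma,B^2)^G$, which vanishes by \eqref{Bgamma}. So the intersection is transversal.
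\end{proof}

We fix such an $\epsilon$, and write $Z_0=Y_\epsilon$ and $S=S_\epsilon$.

\subsection{An orbit which accumulates on $\Gamma$}
The normal weights along $L_j$ are $1$ and $-1$. So for each $z\in L_j$ there is a unique non-trivial orbit $O(z)$ whose points tend to $z$ under $g\to0$. Suppose that a linearized line bundle has weight zero at $z$. In an invariant frame near $z$, an invariant section $\psi$ is an invariant function, and so it is constant along $O(z)$ near $z$. Therefore
\begin{equation}\label{along}
\psi(z)=0\quad\Longrightarrow\quad\psi|_{O(z)}=0.
\end{equation}
In particular $O(z)\subset X$ for $z\in X\cap L_j$.

For a linearized line bundle with a $U(1)$-invariant Hermitian metric, we define the {\em moment function}
$$
m(z)=\frac{d}{d\rho}\Big|_{\rho=0}\log|e^\rho\cdot\zeta|,
$$
where $\rho$ is real and $\zeta$ is any non-zero vector over $z$. At a fixed point, $m$ is the weight. An invariant section $\psi$ satisfies $\frac{d}{d\rho}\log|\psi(e^\rho z)|=m(e^\rho z)$ wherever it does not vanish.

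\begin{lemma}\label{lem:moment}
For the metric on $B$ pulled back from $n\CP^2$, the moment function is positive outside $L_1\cup\dots\cup L_r$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the curvature of the self-dual connection corresponding to $B$, and let $\xi$ generate the $U(1)$-action on $n\CP^2$. The Chern connection of $B$ is the pull-back of this connection. Hence $m=\Phi\circ\pi$, where $d\Phi$ is a non-zero constant multiple of $\iota_\xi\Omega$. By \eqref{weights}, the values of $\Phi$ at the fixed points are $0$ and $1$, and the value $0$ is taken there exactly at the points $\pi(L_j)$.

The form $\Omega$ is closed and self-dual, hence co-closed. So $\Delta\Phi$ is a constant multiple of $\langle\Omega,d\xi^\flat\rangle$. Where $\xi\ne0$, contraction with $\xi$ is injective on self-dual forms, and therefore $\Omega$ is a smooth linear function of $d\Phi$. Thus on the connected open set $\{\xi\ne0\}$ we have an equation
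$$
\Delta\Phi+V(\Phi)=0
$$
with a smooth vector field $V$. Since $\Phi$ is not constant, the strong maximum principle shows that it does not attain its minimum on this set. So the minimum is $0$, and it is attained only at the points $\pi(L_j)$.
\end{proof}

\begin{proposition}\label{prop:spiral}
There are an index $j$ and a point $z\in X\cap L_j$ such that, for $z'\in O(z)$, the point $e^\rho z'$ approaches $\Gamma$ as $\rho\to+\infty$.
\end{proposition}

\begin{proof}
The ratio $y/s$ is an invariant section of $B^{-1}$ on $X\setminus S$. Put $h=|y/s|$. This function vanishes exactly on $\Gamma$. It is proper on $X\setminus S$, because $y$ has no zero on $X\cap S$. By Lemma \ref{lem:moment}, $h$ is strictly decreasing under the flow $e^\rho$, except at fixed points and on $\Gamma$.

The fixed points in $X\setminus S$ form the non-empty finite set $X\cap(L_1\cup\dots\cup L_r)$. Let $z$ be one at which $h$ is smallest, and let $z'\in O(z)$. The set of limit points of $e^\rho z'$ as $\rho\to+\infty$ is a compact subset of $X\setminus S$. It is invariant under the flow, and $h$ is equal on it to a constant smaller than $h(z)$. So it consists of fixed points and points of $\Gamma$. The choice of $z$ excludes fixed points.
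\end{proof}

\section{A deformation which removes the fundamental divisor}

\subsection{The deformation}
By Proposition \ref{prop:family}, the natural map
$$
H^1(\Theta_{Z_0})^G\lra H^1(S,K_S^{-1})^G
$$
is surjective. Its target is one-dimensional by Lemma \ref{lem:surface} (iii). This map assigns to a first order deformation of $Z_0$ the obstruction to extending $S$. We choose a real invariant class with non-zero image. Since $H^2(\Theta_{Z_0})=0$, the class is tangent to a real $G$-equivariant family $Z_t$ over a disk. For small real $t$, the fiber $Z_t$ is the twistor space of a self-dual metric of positive scalar curvature on $n\CP^2$.

By Lemma \ref{lem:surface} (ii) and Proposition \ref{prop:vanishing}, $H^1(Z_0,FB)^G=0$. Hence $x$ and $y$ extend to conjugate invariant sections over the family. We keep the letters $x$ and $y$, and write $X_t$, $\ol X_t$ and $\Gamma_t$ for the resulting subspaces of $Z_t$. The fixed lines $L_j$ also deform, to fixed twistor lines $L_{j,t}$ on which $F$ and $B$ have weight zero.

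\begin{lemma}\label{lem:open}
There is a number $\delta>0$ such that the following hold for real $t$ with $|t|<\delta$.
\begin{enumerate}
\item[(i)] $X_t$ and $\ol X_t$ meet transversally along the elliptic orbit $\Gamma_t$. No twistor line is tangent to $\Gamma_t$, and no $L_{j,t}$ is contained in $X_t\cup\ol X_t$.
\item[(ii)] For some $j$ and some $z\in X_t\cap L_{j,t}$, the closure of $O(z)$ meets $\Gamma_t$.
\item[(iii)] If $t\ne0$, then $H^0(Z_t,F)^G=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions in (i) were shown for $t=0$ in Section 3, and they are open.

For (ii), take a small compact neighborhood $N$ of $\Gamma$ in the total space of the family. Choose smooth $U(1)$-invariant metrics on $F$ and $B$ over the family, such that $|s|=1$ near $N\cap Z_0$, and such that the metric on $B|_{Z_0}$ is the one in Lemma \ref{lem:moment}. Then the moment function of $FB^{-1}$ is negative on $N\cap Z_0$. So for small $t$ it is bounded above on $N\cap Z_t$ by a negative constant. Choose $\eta>0$ such that $|y|>\eta$ on $X_t\cap\partial N$ for all small $t$. A point of $X_t\cap N$ with $|y|<\eta$ then remains in $N$ under the forward flow, and it approaches $\Gamma_t$.

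Let $z$ be as in Proposition \ref{prop:spiral}. We can choose $z_t\in X_t\cap L_{j,t}$ tending to $z$ as $t\to0$. Linearizing the action near $z$ in the total space, we see that every point of $O(z)$ is a limit of points of $O(z_t)$. Since $O(z)$ contains an interior point of $N$ with $|y|<\eta$, so does $O(z_t)$ for small $t$. As $O(z_t)\subset X_t$ by \eqref{along}, this proves (ii).

Suppose that (iii) fails for a sequence $t\to0$. Then the invariant part of the direct image of $F$ on the disk has positive rank. After dividing by a power of $t$, we obtain an invariant section over the family which is non-zero on $Z_0$. By Lemma \ref{lem:surface} (iii), its restriction to $Z_0$ is a multiple of $s$. So $S$ extends to the family, contrary to our choice.
\end{proof}

From now on $t$ is real and $|t|<\delta$. Let $\tau(t)\in\{1,2,\dots,\infty\}$ be the order of $F|_{\Gamma_t}$ in $\Pic\Gamma_t$.

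\subsection{Invariant sections}
In this subsection we fix $t$ and omit it from the notation. A linearized line bundle on $\Gamma$ is invariant under translations, so it has degree zero. Its invariant cohomology is therefore non-zero exactly when it is equivariantly trivial. The derivation of \eqref{Bgamma} applies to $Z_t$, so $B^c|_\Gamma$ is not equivariantly trivial for $c\ne0$. If $F^jB^c|_\Gamma$ is equivariantly trivial, then so is its conjugate $F^jB^{-c}|_\Gamma$, and hence so is $B^{2c}|_\Gamma$. Using \eqref{reality} for the converse, we obtain for $i=0,1$
\begin{equation}\label{onGamma}
H^i(\Gamma,F^jB^c)^G\ne0\quad\Longleftrightarrow\quad c=0\ \text{ and $F^j|_\Gamma$ is trivial}.
\end{equation}

\begin{lemma}\label{lem:lift}
If $\tau$ is finite, there is a real invariant section $w$ of $F^\tau$ which has no zero on $\Gamma$.
\end{lemma}

\begin{proof}
We know that $H^1(Z,B^c)^G=0$ for all $c$. Let $1\le j\le\tau$, and suppose that $H^1(Z,F^{j-1}B^c)^G=0$ for all $c$. Tensoring \eqref{koszul} with $F^jB^c$, we get an exact sequence
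$$
H^1(F^{j-1}B^{c-1})^G\oplus H^1(F^{j-1}B^{c+1})^G\lra H^1(\mathscr I_\Gamma\otimes F^jB^c)^G\lra H^2(F^{j-2}B^c)^G.
$$
The last term is zero by \eqref{hitchin}, so the middle term is zero for all $c$. If $j<\tau$, then \eqref{onGamma} gives $H^1(Z,F^jB^c)^G=0$ for all $c$, and we can continue. Finally we reach $H^1(\mathscr I_\Gamma\otimes F^\tau)^G=0$. Hence a real invariant trivialization of $F^\tau|_\Gamma$ extends to an invariant section on $Z$, and we take its real part.
\end{proof}

\begin{lemma}\label{lem:order}
A non-zero section of $F^j$ vanishes along $\Gamma$ to order at most $j$.
\end{lemma}

\begin{proof}
Suppose that $\psi\ne0$ vanishes to higher order. A twistor line meeting $\Gamma$ does so in two conjugate points, and $F^j$ has degree $2j$. So $\psi$ vanishes on all such lines. By Lemma \ref{lem:open} (i), a small open subset of $\Gamma$ projects onto a smooth real surface $\Sigma\subset n\CP^2$. The real 4-manifold $\pi^{-1}(\Sigma)$ lies in the complex surface $\{\psi=0\}$. Hence its tangent spaces are complex on a dense subset, and so everywhere. Then a tangent plane of $\Sigma$ is invariant under all the complex structures parameterized by the twistor line. This is impossible, since these generate the quaternions.
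\end{proof}

\begin{proposition}\label{prop:invariant}
If $\tau$ is finite, $R(Z)^G$ is the polynomial ring $\CC[xy,w]$. If $\tau=\infty$, it is $\CC[xy]$.
\end{proposition}

\begin{proof}
Let $\psi\in H^0(F^j)^G$ be non-zero, and let $d$ be its vanishing order along $\Gamma$. By Lemma \ref{lem:order}, $d\le j$. Since $x$ and $y$ generate the ideal of $\Gamma$, the leading term of $\psi$ is
$$
\sum_{a+b=d}\psi_{ab}\,x^ay^b,\qquad \psi_{ab}\in H^0(\Gamma,F^{j-d}B^{b-a})^G.
$$
By \eqref{onGamma}, only the term with $a=b$ can occur, and $F^{j-d}|_\Gamma$ is trivial. So $\psi$ has the same leading term as a constant multiple of $(xy)^{d/2}w^{(j-d)/\tau}$. If $\tau=\infty$, then $d=j$ and the factor involving $w$ is absent. Subtracting this monomial raises the vanishing order. By Lemma \ref{lem:order} we reach zero after finitely many steps. Finally, distinct monomials of the same degree have distinct vanishing orders along $\Gamma$, so they are linearly independent.
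\end{proof}

\subsection{The algebraic reduction}
We can now determine the whole ring.

\begin{theorem}\label{thm:main}
Let $n\ge5$, and let $Z_t$, $0<|t|<\delta$, be the twistor spaces over $n\CP^2$ constructed above. None of them contains a fundamental divisor, and the following hold.
\begin{enumerate}
\item[(i)] If $\tau=\tau(t)$ is finite, then $R(Z_t)$ is a polynomial ring on two generators of degrees $2$ and $\tau$, and $a(Z_t)=1$. Put $k=\operatorname{lcm}(2,\tau)$. Then $|kF|$ is a pencil which gives the algebraic reduction, and its general member is irreducible of degree $2k$.
\item[(ii)] If $\tau(t)=\infty$, then $R(Z_t)$ is a polynomial ring on one generator of degree $2$, and $a(Z_t)=0$.
\item[(iii)] Every sufficiently large integer occurs as $\tau(t)$. Each of the cases {\rm(i)} and {\rm(ii)} occurs for a dense set of $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $R(Z_t)=R(Z_t)^G$. Let $z\in X_t\cap L_{j,t}$ be as in Lemma \ref{lem:open} (ii), and put $L=L_{j,t}$. We claim that no non-zero homogeneous element of $R(Z_t)^G$ vanishes identically on $L$. For powers of $xy$ this is Lemma \ref{lem:open} (i), which settles the case $\tau=\infty$. Suppose that $\tau$ is finite. If $w(z)=0$, then by \eqref{along} $w$ vanishes on the closure of $O(z)$, and hence at a point of $\Gamma_t$. This contradicts Lemma \ref{lem:lift}, so $w(z)\ne0$. By Proposition \ref{prop:invariant}, a non-zero homogeneous element has the form $(xy)^aP(xy,w)$, where $P(0,w)$ is a non-zero monomial. Since $x(z)=0$, the factor $P(xy,w)$ does not vanish at $z$. This proves the claim.

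Now let $\psi$ be a non-zero section of a power of $F$ which has non-zero weight under $G$. The line $L$ is fixed pointwise and $F$ has weight zero on it, so $\psi|_L=0$. Then $\psi\ol\psi$ is a non-zero invariant section which vanishes on $L$, contradicting the claim. Hence $R(Z_t)=R(Z_t)^G$, and Proposition \ref{prop:invariant} gives the rings in (i) and (ii). Also $H^0(Z_t,F)=0$ by Lemma \ref{lem:open} (iii).

Every meromorphic function is a ratio of elements of $R(Z_t)$ of equal degree. So the function field is $\CC$ in case (ii). In case (i) it is generated by
$$
w^{k/\tau}/(xy)^{k/2}.
$$
The numerator and the denominator are the only monomials of degree $k$, so they span $H^0(F^k)$. If their divisors had a common component $H$, the section defining $H+\ol H$ would divide both $(xy)^2$ and $w^2$ in the polynomial ring $R(Z_t)$. This is impossible. Thus $|kF|$ is a pencil without fixed components which generates the function field. By Bertini's theorem its general member is irreducible. This proves (i) and (ii).

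For (iii), we identify $\Pic^0\Gamma_t$ with the real torus $H^1(\Gamma_0,\mathbb R)/H^1(\Gamma_0,\mathbb Z)$. Conjugation of line bundles is an anti-holomorphic involution of $\Pic^0\Gamma_t$. Under this identification it is independent of $t$, and the identity component of its fixed subgroup is a circle. The bundle $F|_{\Gamma_t}$ is fixed by conjugation, and for $t=0$ it is trivialized by $s$. So it defines a real analytic map
$$
\theta:(-\delta,\delta)\lra\mathbb R/\mathbb Z,\qquad\theta(0)=0,
$$
and $\tau(t)$ is the order of $\theta(t)$. By Lemma \ref{lem:lift} and Lemma \ref{lem:open} (iii), $\theta(t)\ne0$ for $t\ne0$. Hence the image of $\theta$ contains a non-trivial arc with endpoint $0$. Such an arc contains $1/\tau$ or $-1/\tau$ for every large $\tau$. Being analytic and non-constant, $\theta$ takes both rational and irrational values on every interval. This proves (iii).
\end{proof}

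\section{Discussions about the range of $n$}

The assumption $n\ge5$ in Theorem \ref{thm:main} cannot be weakened. A twistor space over $n\CP^2$ with $a(Z)>0$ comes from a metric of positive scalar curvature, by results of Gauduchon and Pontecorvo (see \cite{Kr}). Riemann-Roch and \eqref{hitchin} then give $h^0(F)\ge10-2n$. So for $n\le4$ the system $|F|$ contains a pencil. If moreover $a(Z)=1$, this pencil factors through the algebraic reduction, whose general fiber therefore has degree at most two.

It is instructive to see where our construction uses $n\ge5$. For $n=4$, step (c) is empty. Then $B$ is the trivial bundle with a non-trivial linearization, and $x$ and $y$ are themselves sections of $F$. A finite value of $\tau$ gives three independent elements $x,y,w$ of $R(Z)$, in agreement with the spaces of algebraic dimension two in \cite{HI,Ho06}. For $n\ge5$ the invariant elements $xy$ and $w$ survive, while the fixed twistor lines $L_j$ exclude all the non-invariant ones.

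The spaces in Theorem \ref{thm:main} can be taken arbitrarily close to the Moishezon twistor space $Y_0$. For $j<\tau$, the dimension $h^0(F^j)$ is the same in case (i) as in case (ii). So for no $n\ge5$ does a fixed finite set of these dimensions decide whether a twistor space over $n\CP^2$ has a non-constant meromorphic function. Our construction does not decide whether $a(Z)\ge2$ forces the existence of a fundamental divisor. For $a(Z)=2$ and $n\ge5$, Honda and Kreu\ss ler \cite{HK} have shown that there is at most one such divisor.

\end{document}
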